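\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\title{Sharp bounds, exact regularity and uniqueness for the fundamental solution of a linearized three waves kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent
{\bf Abstract}: The fundamental solution of the classical approximation of the linearized three waves equation for a condensed Bose gas is determined up to absolute constants, for all times and momenta. It is real analytic away from the position of the initial Dirac mass, and its singularity at that point is computed for every $t>0$. This gives its exact regularity, and in particular the H\"older exponent $2t-1$ suggested by Escobedo. The weak solutions are classified with no growth condition beyond the one needed to write the equation. The two-sided bounds are then extended, on bounded sets, to the linearized equation without the classical approximation.

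\section{Introduction}

This article is about the linear equation
\begin{align}
&\partial_tu=\LL u,\qquad \LL u(x)=\int_0^\infty (u(y)-u(x))\,k(x,y)\,dy,\qquad t>0,\ x>0,\label{eq}\\
&k(x,y)=\frac{2y}{x}\left(\frac1{|x^2-y^2|}-\frac1{x^2+y^2}\right).\label{ker}
\end{align}

It comes from the kinetic theory of a Bose gas just below the critical temperature, where excitations split and merge by exchanging particles with the condensate (\cite{Eck,KD}). When the isotropic three waves collision integral is linearized around a Planck distribution (\cite{EPV,E1}), one obtains in suitable units
\begin{align}
&\partial_tu=\LL_Mu,\qquad \LL_Mu(x)=2\int_0^\infty(u(y)-u(x))M(x,y)\,dy,\label{eqM}\\
&M(x,y)=\left(\frac1{\sinh|x^2-y^2|}-\frac1{\sinh(x^2+y^2)}\right)\frac{y^3\sinh x^2}{x^3\sinh y^2},\nonumber
\end{align}
where $x$ is proportional to the modulus of the momentum. Replacing each hyperbolic sine by its argument gives the classical approximation \eqref{eq}.

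\medskip\noindent
{\bf Remark.} {\it Our $k$ is twice the kernel $K$ of \cite{E1}. It is to $2K$ that the function $H$, the symbol $W$ and the exponent $2t-1$ of that article correspond. For the kernel $K$ itself, replace $t$ by $t/2$ below.}

\subsection{Previous results.}
Escobedo \cite{E1} constructed a solution $\Lambda$ of \eqref{eq} with initial datum $\delta_1$. His main theorem (Theorem 1.1 of the arXiv version) states that:
\begin{itemize}
\item $\Lambda$ is unique among solutions whose Mellin transform is bounded on the strip $0<\Re s<2$;
\item $(\log x)\Lambda$ and $(\log x)^2\partial_x\Lambda$ are continuous, and $\Lambda(t)\in C^n$ when $t>(n+1)/2$;
\item $\Lambda\sim t|x-1|^{2t-1}$ as $t\to0$, in the window $|x-1|=\mathcal O(e^{-1/t})$.
\end{itemize}
He suggested that $\Lambda(t)$ is H\"older continuous of order $2t-1$ for $1/2<t<1$, and left this open. He also gave upper bounds, such as $|\Lambda|\le C\max(t,x)^{-3}$ for $t>1$, and solved the Cauchy problem for integrable data.

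The function $\Lambda$ has since been used for equation \eqref{eqM} in \cite{E2}, for data in weighted $L^\infty$ spaces and Sobolev smoothing in \cite{E3}, and for the nonlinear equation in \cite{E4}. The published version of \cite{E1}, as quoted in \cite{E3}, also controls $\Lambda/(t|x-1|^{2t-1})$ near $x=1$ for short times. Bandyopadhyay and Lukkarinen \cite{BL} proved a spectral gap for the operator in \eqref{eqM} and a gain of H\"older regularity over a finite time. They also pointed out its analogy with the Fourier multiplier $\log(1+v^2)$. To our knowledge, none of these works contains a global lower bound, the exact regularity for all $t$, or a description of all the solutions.

\subsection{Main results.}
We write $f\asymp g$ when $f/g$ lies between two positive constants, and set
\[
dm=x^2dx,\qquad \omega(x)=x(1+x)^{-6},\qquad b=e^{\gamma}/2,
\]
where $\gamma$ is Euler's constant. The function $x^2k(x,y)$ is symmetric, so $\LL$ is symmetric with respect to $m$. If $\phi\in C^1_c(0,\infty)$, then $|\LL\phi|\le C\omega$. If moreover $0\le\phi\not\equiv0$, then $\LL\phi\asymp\omega$ near $0$ and near $\infty$. Hence $L^1(\omega\,dm)$ is the largest space of functions on which $\LL$ is defined by duality.

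A \emph{weak solution on $(0,T)$ with datum $\mu$}, where $\mu$ is a Radon measure on $(0,\infty)$, is a function $u$ that belongs to $L^1((0,T');L^1(\omega\,dm))$ for all $T'<T$ and satisfies
\begin{equation}\label{weak}
\int_0^T\!\!\int_0^\infty u\,(\partial_t+\LL)\varphi\,dm\,dt+\int_0^\infty\varphi(0,x)\,x^2d\mu(x)=0
\end{equation}
for all $\varphi\in C^1_c([0,T)\times(0,\infty))$. We extend $u$ by zero for $t<0$ and define its \emph{flux from the origin}, when the limit exists, as
\begin{equation}\label{flux}
\nu[u]=\frac{\pi^2}{12}\lim_{\eps\to0}\frac1\eps\int_\eps^{2\eps}u(\cdot,x)\,dm(x)\quad\text{in }\mathscr D'(-\infty,T).
\end{equation}
It vanishes, for example, if $xu$ is integrable on $(0,T)\times(0,1)$. Finally, let
\[
\Pi_t(\xi)=\frac{|\xi|^{2t-1}}{2\Gamma(2t)\cos\pi t}\quad\text{if }t-\tfrac12\notin\mathbb Z,\qquad
\Pi_{n+\frac12}(\xi)=\frac{(-1)^{n+1}}{\pi(2n)!}\,\xi^{2n}\log|\xi|,\quad n=0,1,\dots
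\]

\begin{theo}\label{T1}
There is a function $\Lambda$ which, for every $T>0$, is the only weak solution of \eqref{eq} on $(0,T)$ with datum $\delta_1$ and $\nu[\Lambda]=0$. It has the following properties.

(i) The kernel $p_t(x,y)=y^{-3}\Lambda(t/y,x/y)$ is symmetric. For all $t>0$ and $0<x\le y$, with absolute constants,
\begin{equation}\label{main}
p_t(x,y)\asymp\frac{t\,(t+x)}{(t+y)^5}\left(1+\int_{1-x/y}^1r^{\frac{2t}y-2}\,dr\right).
\end{equation}

(ii) On $\{t>0,\ x>0,\ x\ne1\}$, $\Lambda$ is real analytic and satisfies \eqref{eq} pointwise. For every $t>0$,
\begin{equation}\label{sing}
\Lambda(t,x)-b^{-2t}\,\Pi_t(x-1)\in C^\alpha_{\rm loc}(0,\infty)\qquad\text{for all }\alpha<2t.
\end{equation}

(iii) There is a function $Q(\theta)\asymp(1+\theta)^{-5}$, with $Q(0)=288\,\pi^{-4}(\pi-4\log2)^{-1}$, such that $E(t,x)=t^{-3}Q(x/t)$ solves \eqref{eq} and
\begin{equation}\label{long}
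\sup_{x>0}\left|\frac{\Lambda(t,x)}{E(t,x)}-1\right|\le\frac Ct,\qquad t\ge2.
\end{equation}
\end{theo}

By \eqref{sing}, $\Lambda(t)$ is bounded if and only if $t>1/2$, and is of class $C^n$ if and only if $t>(n+1)/2$. If $2t-1=n+\alpha$ with $0<\alpha<1$, then $\Lambda(t)$ is locally in $C^{n,\alpha}$ and in no smaller H\"older space. The case $n=0$ proves the suggestion in \cite{E1} and shows that its exponent is optimal. The singularity at $x=1$ never disappears.

The profile $Q$ appears already in \cite[Section 3.1]{E1}. By \eqref{long}, the tail of $\Lambda$ for large $t$ is of order $t^2x^{-5}$.

For a measure $\mu$ on $(0,\infty)$ put
\[
\|\mu\|_*=\int_0^\infty\frac{y^2\,d|\mu|(y)}{(1+y)^5},\qquad S(t)\mu(x)=\int_0^\infty p_t(x,y)\,y^2d\mu(y).
\]
We extend $E$ by zero for $t\le0$, and $*$ denotes convolution in time.

\begin{theo}\label{T2}
Let $0<T\le\infty$.

(i) If $\|\mu\|_*<\infty$, then $S(t)\mu$ is a weak solution with datum $\mu$ and zero flux. For any weak solution $u$ on $(0,T)$ with datum $\mu$, the flux $\nu=\nu[u]$ exists and
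\begin{equation}\label{rep}
u=S(t)\mu+\nu*E.
\end{equation}

(ii) Let $u\ge0$ belong to $L^1_{\rm loc}((0,T);L^1(\omega\,dm))$ and satisfy \eqref{weak} for test functions supported in $t>0$. Then \eqref{rep} holds for a unique pair of nonnegative Radon measures, $\mu$ on $(0,\infty)$ with $\|\mu\|_*<\infty$ and $\nu$ on $[0,T)$. Conversely, every such pair defines a nonnegative weak solution with datum $\mu$.
\end{theo}

Thus uniqueness needs no condition at infinity. The condition at the origin cannot be dropped, since $\Lambda+E$ is another positive solution with datum $\delta_1$. The class $\|\mu\|_*<\infty$ is optimal for nonnegative data.

Part (ii) is a theorem of Widder type \cite{Wi}. For the fractional heat equation and other L\'evy operators see \cite{BPSV,BSV,GQSV}. We follow the duality strategy familiar from that theory; the new point here is the boundary term $\nu*E$.

Our last result removes the classical approximation on bounded sets. The operator $\LL_M$ is symmetric with respect to $h^2dm$, where $h(x)=x^2/\sinh x^2$.

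\begin{theo}\label{T3}
There is a kernel $p^M_t\ge0$, with $\int p^M_t(x,y)\,dm(y)=1$, such that for every bounded $f$ the function $\int p^M_t(x,y)f(y)\,dm(y)$ is a weak solution of \eqref{eqM} with datum $f$ (the pairing being that of $h^2dm$). Every bounded solution of class $C^1([0,\infty)\times(0,\infty))$ is of this form. For every $R>0$,
\begin{equation}\label{cmp}
\left|\log\frac{p^M_t(x,y)}{p_t(x,y)}\right|\le C_R\,(t+x+y)\qquad\text{for }0<t,x\le R\text{ and a.e. }y\le R.
\end{equation}
\end{theo}

So \eqref{main} holds for $p^M_t$ on bounded sets, up to the origin, and the relative error of the classical approximation tends to zero with $t+x+y$. We do not obtain sharp bounds for $p^M_t$ at large energies, nor the analogue of \eqref{sing}.

The starting formula \eqref{U} is that of \cite{E1}, which follows the method of \cite{BZ,EV}. We prove anew everything we need about it, because some intermediate estimates of \cite{E1} require correction. For instance, the bound of order $t^7$ for $x>3/2$ in its Section 3.2 is incompatible with \eqref{smallt} below.

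Section 2 contains the construction of $\Lambda$ and its regularity, and Section 3 its bounds. The Cauchy problem is treated in Section 4 and equation \eqref{eqM} in Section 5. The main estimate on the Mellin transform is proved in the Appendix.

\section{The fundamental solution $\Lambda$. First properties.}

We write $\hat f(s)=\int_0^\infty x^{s-1}f(x)\,dx$ and $\langle v\rangle=(1+v^2)^{1/2}$. The symbol $\int_{(c)}$ stands for $\frac1{2i\pi}\int_{c-i\infty}^{c+i\infty}$. We fix a smooth function $\chi$, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. In estimates stated for $t\le T$, the constants may depend on $T$.

The kernel equals $4y^3/(x(x^4-y^4))$ for $y<x$ and $4xy/(y^4-x^4)$ for $y>x$. Therefore
\begin{equation}\label{Lbd}
|\LL f(x)|\le\frac Cx\sup_{[x/2,2x]}\big(|f|+y|f'|\big)+\frac C{x^5}\int_0^{x/2}|f|\,y^3dy+Cx\int_{2x}^\infty\frac{|f|}{y^3}\,dy.
\end{equation}
For $-2<\Re s<4$ we have $\LL x^{-s}=W(s)x^{-s-1}$, where, with $\psi=\Gamma'/\Gamma$,
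\begin{equation}\label{W}
W(s)=\int_0^\infty(r^{-s}-1)k(1,r)\,dr=\psi(1)+\psi\left(\tfrac12\right)-\psi\left(1-\tfrac s4\right)-\psi\left(\tfrac12+\tfrac s4\right).
\end{equation}
This follows from the substitutions $r^4\mapsto r$ on $(0,1)$ and $r^{-4}\mapsto r$ on $(1,\infty)$. In particular $\widehat{\LL\phi}(s)=W(s-1)\hat\phi(s-1)$ for $\phi\in C_c^\infty$ and $-1<\Re s<5$.

\begin{lem}\label{LW}
The function $W$ is meromorphic and $W(2-s)=W(s)$. Its poles are the points $4n$, with residue $-4$, and $2-4n$, with residue $4$, for $n\ge1$. Its zeros are real, and those in $[0,5]$ are $0$ and $2$. Moreover $\Re W<0$ on $0<\Re s<2$, and
\[
W'(2)=-W'(0)=\frac{\pi^2}{12},\quad W(1)=4\log2-\pi,\quad W(3)=W(-1)=\pi+4\log2-4>0.
\]
Finally $|W(s)|\le C\log(2+|s|)$ for $|\Im s|\ge1$, and in every sector $|\Re s|\le A\Im s$,
\begin{equation}\label{Was}
W(s)=-2\log(-ibs)+\mathcal O(|s|^{-1}),\qquad|s|\to\infty.
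\end{equation}
\end{lem}
\begin{proof}
With $z=(s-1)^2$ and $a_n=4n+3$,
\[
W(s)=W(1)+\sum_{n\ge0}\left(\frac{8a_n}{a_n^2-z}-\frac8{a_n}\right).
\]
So $\Im W$ has the sign of $\Im z$, and for real $z$ the function increases with $z$ between its poles. The only zero with $z<9$ is therefore $z=1$, and for $9<z\le16$ we have $W\le W(5)=W(1)-16/3<0$. By the integral in \eqref{W}, $\Re W(s)\le W(\Re s)<0$ for $0<\Re s<2$. The other assertions are the standard values and asymptotics of $\psi$, together with its reflection formula.
\end{proof}

\begin{lem}\label{LB}
There is a meromorphic function $B$, real on the real axis, such that
\begin{equation}\label{B}
B(s+1)=-W(s)B(s),\qquad B(s)B(3-s)=1.
\end{equation}
It is holomorphic on $0<\Re s<9$, and its only zeros in $0<\Re s<6$ are simple zeros at $3$ and $4$. Also
\[
B(1)=(\pi-4\log2)^{-1/2},\qquad r_0:=\Res_{s=0}B=\frac{12}{\pi^2}B(1).
\]
All the zeros and poles of $B$ are real. In every vertical strip, $|B(s)|^{\pm1}\le C\log^N(2+|s|)$ for $|\Im s|\ge1$ and some $N$.
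\end{lem}
\begin{proof}
The function $g=\log(-W)$ is holomorphic on $0<\Re s<2$, and it is real and even on the line $\Re s=1$. For $1<\Re s<2$ let
\[
\ell(s)=\frac1{2i}\int_{\Re\rho=1}g(\rho)\Big(\cot\pi(\rho-s)-\cot\pi(\rho-\tfrac32)\Big)d\rho .
\]
Moving the line to $\Re\rho=1\pm\frac14$ continues $\ell$ to $\frac34<\Re s<\frac94$. The residue at $\rho=s$ between these two lines gives $\ell(s+1)-\ell(s)=g(s)$ for $\Re s=1$. Since $g$ is even on that line,
\[
\ell(\tfrac32+z)=\frac12\int_0^\infty g(1+i\tau)\big(\tan\pi(z-i\tau)+\tan\pi(z+i\tau)\big)d\tau,\qquad|\Re z|<\tfrac12 .
\]
This is odd in $z$ and real for real $z$. For $z=\alpha+iv$ its real part is
\[
\frac12\int_\RR g(1+i\tau)\,\frac{\sin2\pi\alpha}{\cos2\pi\alpha+\cosh2\pi(v-\tau)}\,d\tau .
\]
The last fraction has constant sign and integral $2\alpha$, and it decays exponentially for $|v-\tau|\ge1$, uniformly in $\alpha$. Hence $|\Re\ell|\le C\log\log(10+|v|)$ on $1\le\Re s\le2$.

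Put $B=e^\ell$ and extend it by the first relation in \eqref{B}. All the assertions follow from Lemma \ref{LW}. Note that the pole of $W$ at $4$ is cancelled by $B(4)=0$, and that $1=B(1)B(2)=-W(1)B(1)^2$.
\end{proof}

For $t>0$ and $\max(0,\Re s)<\beta<3$ define
\begin{equation}\label{U}
U(t,s)=B(s)Y(t,s),\qquad Y(t,s)=\int_{(\beta)}\Gamma(\sigma-s)\,t^{s-\sigma}\frac{d\sigma}{B(\sigma)} .
\end{equation}
Since $\partial_tY(t,s)=-Y(t,s-1)$,
\begin{equation}\label{Ueq}
\partial_tU(t,s)=W(s-1)U(t,s-1).
\end{equation}
The function $1/B(\sigma)=B(3-\sigma)$ is holomorphic on $-6<\Re\sigma<3$. We may thus move the line to $\Re(\sigma-s)=-5/2$, crossing three poles of $\Gamma$:
\begin{equation}\label{U2}
U(t,s)=1+tW(s-1)+\frac{t^2}2W(s-1)W(s-2)+B(s)\int_{(-5/2)}\frac{\Gamma(\zeta)\,t^{-\zeta}}{B(s+\zeta)}\,d\zeta .
\end{equation}
This continues $U$ to the strip $\mathcal S=\{-3<\Re s<11/2\}$ and to $|\arg t|<\pi/2$. The only poles in $\mathcal S$ are $-1$, $0$ and $5$, and they are simple. For $0<t\le T$,
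\begin{align}
&a(t):=\Res_{s=0}U=2W(3)t^2+\mathcal O(t^{5/2}),\qquad a_1(t):=\Res_{s=-1}U=4t+\mathcal O(t^2),\label{res}\\
&\Res_{s=5}U=-4t-2W(3)t^2,\qquad U(t,3)=1,\qquad U(t,4)=1+W(3)t.\label{res2}
\end{align}

For large $|\Im s|$ we compare $U$ with the formal Taylor series of \eqref{Ueq},
\[
\Sigma(t,s)=\sum_{n\ge0}\frac{t^n}{n!}\prod_{j=1}^nW(s-j).
\]

\begin{prop}\label{PU}
(a) The series $\Sigma$ is holomorphic for $t\in\mathbb C$, $|\Im s|>1$, and $|\Sigma|\le C|s|^N$ there for $|t|\le T$ and some $N=N(T)$. For $s$ in a closed substrip of $\mathcal S$ there is $v_0>1$ such that
\[
|U(t,s)-\Sigma(t,s)|\le C|t|^{5/2}e^{-|\Im s|/2}\qquad\text{if }|\Im s|\ge v_0,\ |t|\le T,\ |\arg t|\le\pi/4 .
\]

(b) Let $c\in(-3,11/2)\setminus\{-1,0,5\}$, $j\ge0$ and $\eps>0$. For $0<t\le T$ and $v\in\RR$,
\[
U(t,c+iv)=b^{-2t}\langle v\rangle^{-2t}+\rho_c(t,v),\qquad|\partial_v^j\rho_c(t,v)|\le Ct\,\langle v\rangle^{-2t-1+\eps-j}.
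\]
\end{prop}

The proof is in the Appendix. For $c$ as in (b), define in the sense of distributions
\[
\Lambda^c(t,x)=\int_{(c)}U(t,s)x^{-s}ds .
\]
By (a), $U$ grows at most polynomially in substrips, so the line may be moved in the usual way. In particular $\Lambda:=\Lambda^c$ does not depend on $c\in(0,5)$. With $\xi=\log x$,
\begin{equation}\label{dec}
x^c\Lambda^c(t,x)=b^{-2t}G_t(\xi)+R_c(t,\xi),\qquad R_c(t,\xi)=\frac1{2\pi}\int_\RR e^{-iv\xi}\rho_c(t,v)\,dv .
\end{equation}
Here $G_t$ is the Bessel kernel, the probability density with Fourier transform $\langle v\rangle^{-2t}$:
\begin{equation}\label{G}
G_t(\xi)=\frac1{\sqrt{4\pi}\,\Gamma(t)}\int_0^\infty e^{-r-\xi^2/4r}r^{t-3/2}dr=\frac{(|\xi|/2)^{t-1/2}}{\sqrt\pi\,\Gamma(t)}K_{t-1/2}(|\xi|).
\end{equation}
Splitting the integral at $r=\xi^2$ and $r=1$ gives
\begin{equation}\label{Gbd}
G_t(\xi)\asymp t\left(1+\int_{|\xi|}^1r^{2t-2}dr\right),\qquad|\xi|\le1,\ 0<t\le T.
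\end{equation}

By Proposition \ref{PU}(b), $R_c$ is continuous on $(0,\infty)\times\RR$, and $R_c(t,\cdot)\in C^\alpha$ for all $\alpha<2t$. Take $\eps=1/4$. If $|\xi|\le1$, split the integral at $|v|=1/|\xi|$ and integrate the outer part by parts once. If $|\xi|\ge1$, integrate by parts twice. This gives
\begin{equation}\label{Rbd}
|R_c(t,\xi)|\le Ct\min(|\xi|^{-1/4},|\xi|^{-2}),\qquad0<t\le T.
\end{equation}
Consequently $\hat\Lambda(t,s)=U(t,s)$ for $0<\Re s<5$, and $\|\Lambda(t)\|_{L^1}$ is bounded for $t\le T$. Also $\Lambda(t)\to\delta_1$ against bounded continuous functions as $t\to0$.

Next, $|\partial_v^nU(t,c+iv)|\le Ct\langle v\rangle^{-n}$ for $n\ge1$. So $j+2$ integrations by parts give, for each $\delta>0$,
\begin{equation}\label{off}
|(x\partial_x)^j\Lambda^c(t,x)|\le Ct\,x^{-c},\qquad|\log x|\ge\delta,\ 0<t\le T.
\end{equation}
Taking $c=-5/2$ and $c=21/4$, and collecting the residues, we obtain for $t\le T$
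\begin{align}
\Lambda(t,x)&=a(t)+a_1(t)x+\mathcal O(tx^{5/2}),&&x\le1/2,\label{x0}\\
\Lambda(t,x)&=(4t+2W(3)t^2)x^{-5}+\mathcal O(tx^{-21/4}),&&x\ge2.\nonumber
\end{align}

\begin{prop}\label{PL}
The function $\Lambda$ is a weak solution with datum $\delta_1$ and satisfies Theorem \ref{T1}(ii). Equation \eqref{eq} also holds pointwise at $x=1$ when $t>1/2$. Locally uniformly in $x\ne1$,
\begin{equation}\label{smallt}
\lim_{t\to0}t^{-1}\Lambda(t,x)=k(x,1).
\end{equation}
\end{prop}
\begin{proof}
\emph{Analyticity.} Split the integral over $\Re s=1$ into three parts: that of $U$ over $|\Im s|\le v_0$, and those of $U-\Sigma$ and of $\Sigma$ over $|\Im s|\ge v_0$. By Proposition \ref{PU}(a), the first two are holomorphic in $(t,x)$ near $(0,\infty)^2$.

For the third, consider first $x>1$. If $\phi\in C_c^\infty(1,\infty)$, then $\hat\phi(1-s)$ decays faster than any power in $\Re s\ge1$. So the two half-lines may be turned into $1\pm iv_0+e^{\pm i\pi/4}\RR_+$. There $x^{-s}$ decays exponentially, also for complex $x$ close to $(1,\infty)$, and the integral is holomorphic. For $x<1$ use the directions $e^{\pm3i\pi/4}$.

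\emph{Singularity.} The series of $K_{t-1/2}$ and the duplication formula give $G_t(\xi)=\Pi_t(\xi)(1+\xi^2A_1(\xi))+A_2(\xi)$, with $A_1,A_2$ entire. Since $\xi=(x-1)(1+\mathcal O(x-1))$ is analytic in $x$, and $(x-1)\Pi_t(x-1)\in C^\alpha_{\rm loc}$ for $\alpha<2t$, \eqref{sing} follows from \eqref{dec}.

\emph{The equation.} For $\phi\in C_c^\infty$, Parseval's formula, \eqref{Ueq} and $W(s)=W(2-s)$ give
\[
\frac d{dt}\int\Lambda\phi\,dm=\int_{(2)}\partial_tU(t,s)\,\hat\phi(3-s)\,ds=\int_{(1)}U(t,s)W(2-s)\hat\phi(2-s)\,ds=\int\Lambda\,\LL\phi\,dm .
\]
By density and \eqref{Lbd} we obtain \eqref{weak}. For $x\ne1$, $\LL\Lambda$ is continuous, and the pointwise equation follows from the symmetry of $\LL$. For $t>1/2$ we may apply $\partial_t$ and $\LL$ under the integral defining $\Lambda$, at any $x$, because $\int|r^{-s}-1|k(1,r)\,dr\le C\log(2+|s|)$ on $\Re s=1$.

Finally, near a point $x\ne1$, $\Lambda(t)$ is $\mathcal O(t)$ in $C^1$ by \eqref{off}, while $\Lambda(t)\to\delta_1$. Hence $\partial_t\Lambda=\LL\Lambda\to k(x,1)$ locally uniformly, which gives \eqref{smallt}.
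\end{proof}

\section{Further properties of $\Lambda$}

\subsection{Symmetry and positivity.}
\begin{lem}\label{Lsm}
For $f\in C_c^\infty(0,\infty)$, the function $u=S(t)f$ is a solution of \eqref{eq} of class $C^1([0,\infty)\times(0,\infty))$, with $u(0)=f$. For $0\le t\le T$,
\[
u(t,x)=\chi(x)\big(\alpha(t)+\alpha_1(t)x\big)+r(t,x),\qquad|r|+|x\partial_xr|\le Cx^{5/2}(1+x)^{-15/2},
\]
where $\alpha(t)=\int a(t/y)f(y)\,dy/y$. The constant $C$ and the bounds on $\alpha,\alpha_1$ depend only on $T$, the support of $f$ and finitely many derivatives of $f$.
\end{lem}
\begin{proof}
The integral defining $u$ is continuous in $x$, by \eqref{dec}. We have $\hat u(t,s)=\int U(t/y,s)y^{s-1}f(y)\,dy$. So $\hat u$ satisfies \eqref{Ueq}, and by \eqref{U2}
\begin{align*}
\hat u(t,s)={}&\hat f(s)+tW(s-1)\hat f(s-1)+\frac{t^2}2W(s-1)W(s-2)\hat f(s-2)\\
&+B(s)\int_{(-5/2)}\Gamma(\zeta)t^{-\zeta}\frac{\hat f(s+\zeta)}{B(s+\zeta)}\,d\zeta .
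\end{align*}
Thus $\hat u$ and $\partial_t\hat u$ are continuous up to $t=0$, and they decay faster than any power of $|\Im s|$ in closed substrips of $\mathcal S$. Invert the Mellin transform, and move the line to $\Re s=-5/2$ for $x\le1$ and to $\Re s=21/4$ for $x\ge1$.
\end{proof}

\begin{prop}\label{Ppos}
The kernel $p_t$ is symmetric and strictly positive, and
\begin{equation}\label{mom}
S(t)1=1,\qquad S(t)x=x+W(3)t,\qquad S(t)x^{-1}\le x^{-1}.
\end{equation}
\end{prop}
\begin{proof}
For $f,g\in C_c^\infty$, \eqref{U} and \eqref{B} give
\[
\int g\,S(t)f\,dm=\int_{(1)}\int_{(2)}\Gamma(\sigma-s)t^{s-\sigma}B(s)B(3-\sigma)\hat f(\sigma)\hat g(3-s)\,d\sigma\,ds .
\]
The substitution $(s,\sigma)\mapsto(3-\sigma,3-s)$ exchanges $f$ and $g$. This proves the symmetry, which also reads
\begin{equation}\label{sym}
\Lambda(t,x)=x^{-3}\Lambda(t/x,1/x).
\end{equation}

Let $f\ge0$ and $w=S(t)f+\eps(x^{-2}+1+t)$. Since $W(0)=W(2)=0$, we have $\partial_tw-\LL w=\eps$. By Lemma \ref{Lsm}, $w>0$ at $t=0$, and also near $x=0$ and $x=\infty$, uniformly for $t\le T$. At a first zero of $w$ we would have $\partial_tw\le0\le\LL w$, which is impossible. Letting $\eps\to0$ we get $S(t)f\ge0$, and so $\Lambda\ge0$.

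Suppose that $\Lambda$ vanishes at some point. The equation holds pointwise there, and $\partial_t\Lambda=0$. But $\LL\Lambda=\int\Lambda(t,y)k(x,y)\,dy>0$ at that point, since $\int\Lambda\,dm=U(t,3)=1$. Hence $\Lambda>0$.

By symmetry, $S(t)x^{s-3}=x^{s-3}U(t/x,s)$ for $0<s<5$. Then \eqref{mom} follows from \eqref{res2} and from $\partial_tU(t,2)=W(1)U(t,1)<0$.
\end{proof}

\subsection{Behavior of $\Lambda$ for large $t$.}
By \eqref{x0} and \eqref{sym}, $p_t(x,y)$ tends, as $y\to0$, to
\[
E(t,x):=x^{-3}a(t/x)=t^{-3}Q(x/t),\qquad Q(\theta):=\theta^{-3}a(1/\theta).
\]

\begin{prop}\label{PE}
Theorem \ref{T1}(iii) holds. Moreover $a(t)\asymp t^2(1+t)^{-5}$ and $\int_0^\infty a(t)\,dt=12/\pi^2$.
\end{prop}
\begin{proof}
Since $a(t)=r_0Y(t,0)$, we have $\hat a(\sigma)=r_0\Gamma(\sigma)/B(\sigma)$. In particular $\hat a(1)=12/\pi^2$, and
\[
E(t,x)=r_0\int_{(1)}\Gamma(3-s)B(s)\,t^{s-3}x^{-s}ds .
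\]
By \eqref{B}, $E$ is a smooth solution of \eqref{eq}. It is nonnegative and $E(t)\not\equiv0$, so it is strictly positive by the argument used for $\Lambda$. Moving the line to $\Re s=-1/2$ gives $Q(\theta)=2r_0^2+\mathcal O(\theta^{1/2})$ and $\theta Q'(\theta)=\mathcal O(\theta^{1/2})$. By \eqref{res}, $Q(\theta)\sim2W(3)\theta^{-5}$ at infinity. This proves the assertions on $Q$ and $a$.

If $x\ge t\ge2$, then \eqref{sym} and \eqref{x0} give $\Lambda(t,x)=x^{-3}\big(a(t/x)+\mathcal O(t/x^2)\big)$. Since $a(t/x)\asymp t^2/x^2$, \eqref{long} holds in that region.

For the other region we use the identity $\int_{(c)}\Gamma(z)\Gamma(z'-z)t^{-z}dz=\Gamma(z')(1+t)^{-z'}$, valid for $0<c<\Re z'$. By Fubini's theorem it gives
\[
Y(t+1,s)=\int_{(2)}\Gamma(\sigma-s)t^{s-\sigma}Y(1,\sigma)\,d\sigma,\qquad-\tfrac12\le\Re s\le1 .
\]
In $0<\Re\sigma<5$, the function $Y(1,\sigma)=U(1,\sigma)B(3-\sigma)$ has only simple poles at $3$ and $4$, and the first has residue $-r_0$. On $\Re\sigma=9/2$ it is $\mathcal O(|\sigma|^{-7/4})$, by Proposition \ref{PU}(b). Moving the line there we get, for $t\ge1$,
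\[
Y(t+1,s)=r_0\Gamma(3-s)t^{s-3}+\mathcal O\big(t^{\Re s-4}(1+|s|)^{-7/4}\big).
\]
Multiply by $B(s)x^{-s}$, integrate over $\Re s=1$, and move this line to $\Re s=-1/2$. We obtain
\[
|\Lambda(t+1,x)-E(t,x)|\le Ct^{-4}\big(1+(x/t)^{1/2}\big).
\]
For $x\le2t$ we also have $|\partial_tE|\le Ct^{-4}$ and $E\asymp t^{-3}$. So \eqref{long} holds for $x\le t$ too.
\end{proof}

\subsection{The two-sided bound.}
\begin{prop}\label{P2}
Estimate \eqref{main} holds.
\end{prop}
\begin{proof}
By homogeneity we must show that, for $t>0$ and $0<x\le1$,
\[
\Lambda(t,x)\asymp\frac{t(t+x)}{(1+t)^5}\,\Theta,\qquad\Theta=1+\int_{1-x}^1r^{2t-2}dr .
\]
By \eqref{long}, there is $T\ge2$ such that $\Lambda\asymp t^{-3}$ for $t\ge T$ and $x\le1$. Since $1\le\Theta\le2$ there, the claim holds for $t\ge T$. Fix this $T$, let $t\le T$, and let $\delta>0$ be small. There are four regions.

(a) $x\le\delta$. By \eqref{res} and \eqref{x0}, $\Lambda=a(t)+4tx+\mathcal O(t^2x+tx^{5/2})$, and $a(t)\asymp t^2$. For $\delta$ small the error is absorbed, so $\Lambda\asymp t(t+x)$. Also $\Theta\asymp1$.

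In the other three regions the claim is $\Lambda\asymp t\Theta$. By \eqref{Gbd} and the positivity of $G_t$, this amounts to $\Lambda\asymp G_t(\log x)$.

(b) $t\le1/4$ and $x\ge1-\delta$. Here $G_t(\xi)\ge ct|\xi|^{-1/2}$ by \eqref{Gbd}, while $|R_1|\le Ct|\xi|^{-1/4}$. For $\delta$ small the claim follows from \eqref{dec}.

(c) $t\le1/4$ and $\delta\le x\le1-\delta$. By \eqref{smallt} and Proposition \ref{Ppos}, $\Lambda/t$ extends to a positive continuous function on the closure of this region. Also $\Theta\asymp1$.

(d) $1/4\le t\le T$ and $\delta\le x\le1$. Here $R_1$ is bounded. So the claim follows from \eqref{dec} wherever $G_t(\log x)$ exceeds a large constant. The remaining points form a compact set, on which $\Lambda$ and $G_t(\log x)$ are finite, continuous and positive.
\end{proof}

\section{Solution of the Cauchy problem.}

\begin{lem}\label{Lex}
If $\|\mu\|_*<\infty$, then $S(t)\mu$ is a weak solution with datum $\mu$ and zero flux. If $\nu$ is a Radon measure on $[0,T)$, then $\nu*E$ is a weak solution with datum $0$.
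\end{lem}
\begin{proof}
We may assume $T<\infty$. Let $w(x)=(1+x)^{-5}$, so that $\omega\le w$. We claim that $S(t)w\le C_Tw$ for $t\le T$. For $y\le2$ this follows from $S(t)1=1$. For $y\ge2$, the part $x\ge y/2$ of $\int p_t(y,x)w(x)\,dm(x)$ is at most $Cy^{-5}$ for the same reason. On the part $x\le y/2$ we use $p_t(y,x)\le C_T(1+x)y^{-5}$.

By symmetry, $\int\omega\,S(t)|\mu|\,dm\le C_T\|\mu\|_*$. Identity \eqref{weak} holds for $\mu=\delta_y$ by scaling, and for general $\mu$ by Fubini's theorem.

By symmetry and scaling,
\[
\frac1\eps\int_0^T\!\!\int_\eps^{2\eps}|S(t)\mu|\,dm\,dt\le\int F_\eps(y)\,y^2d|\mu|(y),\qquad F_\eps(y)=\int_0^{T/\eps}S(\tau)\one_{[1,2]}(y/\eps)\,d\tau .
\]
We have $S(\tau)\one_{[1,2]}(z)\le C(1+\tau)^2(1+\tau+z)^{-5}$. Indeed, this follows from $S(\tau)1=1$ when $\tau+z\le8$, and from \eqref{main} otherwise. Hence $F_\eps(y)\le C_T\min(1,\eps^2y^{-5})$ for $\eps\le1$, and the flux vanishes by dominated convergence.

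Finally, $E$ is a classical solution, and $\int E(t)\,\omega\,dm\le C\min(t,1)$. So $E$ and its translates in time are weak solutions with datum $0$. Integrate against $\nu$.
\end{proof}

For $g\in C_c^\infty((-\infty,T)\times(0,\infty))$ put
\[
\varphi_g(t)=\int_0^\infty S(\tau)g(t+\tau)\,d\tau,\qquad\alpha_g(t)=\int_0^\infty\!\!\int_0^\infty E(\tau,x)\,g(t+\tau,x)\,dm(x)\,d\tau .
\]
Both functions vanish for $t$ close to $T$, and derivatives in $t$ fall on $g$. By Lemma \ref{Lsm},
\begin{equation}\label{adj}
(\partial_t+\LL)\varphi_g=-g,\qquad\varphi_g=\chi(x)\big(\alpha_g(t)+\alpha_1(t)x\big)+r(t,x),
\end{equation}
for some smooth function $\alpha_1$, where for $t\ge0$
\begin{equation}\label{adm}
|r|+|x\partial_xr|+|\partial_tr|\le Cx^{5/2}(1+x)^{-15/2}.
\end{equation}

\begin{prop}\label{Pz}
If $u$ is a weak solution with datum $0$, then $\nu=\nu[u]$ exists and $u=\nu*E$.
\end{prop}
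\begin{proof}
First, \eqref{weak} holds for every $C^1$ function $r$ that satisfies \eqref{adm} and vanishes for $t$ close to $T$. Indeed, the functions $r_n=(\chi(x/n)-\chi(nx))\,r$ satisfy \eqref{adm} uniformly in $n$. By \eqref{Lbd}, $|(\partial_t+\LL)r_n|\le C\omega$ and $(\partial_t+\LL)r_n\to(\partial_t+\LL)r$ pointwise. So we may pass to the limit.

For a smooth function $\alpha$ vanishing near $T$, let
\[
\varphi^\alpha(t,x)=\chi(x)\left(\alpha(t)-\frac{\alpha'(t)}{W(3)}\,x\right).
\]
As $x\to0$ we have $\LL\chi=\mathcal O(x)$ and $\LL(x\chi)=W(-1)+\mathcal O(x)$, and $W(-1)=W(3)$. The terms of order one in $(\partial_t+\LL)\varphi^\alpha$ therefore cancel, and $|(\partial_t+\LL)\varphi^\alpha|\le C\|\alpha\|_{C^2}\,\omega$. Thus
\[
\langle\nu,\alpha\rangle:=-\int_0^T\!\!\int_0^\infty u\,(\partial_t+\LL)\varphi^\alpha\,dm\,dt
\]
defines a distribution on $(-\infty,T)$, supported in $[0,T)$.

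Letting $x\to0$ in the first identity of \eqref{adj} gives $\alpha_g'+W(3)\alpha_1=0$. So $\varphi_g-\varphi^{\alpha_g}=r$ is an admissible test function, and
\begin{equation}\label{dual}
\iint ug\,dm\,dt=-\iint u\,(\partial_t+\LL)\varphi_g\,dm\,dt=\langle\nu,\alpha_g\rangle .
\end{equation}
This says that $u=\nu*E$.

By approximation, \eqref{dual} also holds for $g=\theta(t)\eps^{-1}\one_{[\eps,2\eps]}(x)$ with $\theta\in C_c^\infty(-\infty,T)$. For this $g$,
\[
\alpha_g(t)=\frac1\eps\int_\eps^{2\eps}\!\!\int_0^\infty a(\tau)\,\theta(t+x\tau)\,d\tau\,dx\longrightarrow\frac{12}{\pi^2}\,\theta(t)\qquad\text{as }\eps\to0,
\]
uniformly with all derivatives, by Proposition \ref{PE}. Hence $\nu[u]=\nu$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{T2}]
Part (i) follows from Lemma \ref{Lex} and from Proposition \ref{Pz} applied to $u-S(t)\mu$. Let $u\ge0$ be as in (ii).

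\emph{Initial trace.} Fix $0\le\phi\in C_c^\infty$, $\phi\not\equiv0$. The function $\LL\phi$ is continuous, positive wherever $\phi=0$, and comparable to $\omega$ near $0$ and $\infty$. So $\LL\phi+C\phi\ge c\,\omega$ for some $C,c>0$, and
\[
\frac d{dt}\left(e^{Ct}\int u\phi\,dm\right)\ge c\int u\,\omega\,dm .
\]
Since $\int u\phi\,dm\ge0$, the right-hand side is integrable up to $t=0$. It follows that $\int u\phi\,dm$ has a limit at $t=0$ for every $\phi\in C_c^\infty$. This limit is a positive functional, so it equals $\int\phi\,x^2d\mu$ for a Radon measure $\mu\ge0$. Thus $u$ is a weak solution with datum $\mu$.

\emph{Comparison with $S(t)\mu$.} Let $g\ge0$ be a test function supported in $t>0$, and put
\[
\varphi_\eps=\Psi_\eps(\varphi_g-\eps x^{-2}),\qquad\Psi_\eps(z)=\sqrt{\eps^2+z_+^2}-\eps .
\]
Since $0\le\varphi_g\le C(1+x)^{-5}$, we have $\varphi_\eps\in C^1_c([0,T)\times(0,\infty))$. The function $\Psi_\eps$ is convex, $0\le\Psi_\eps'\le1$, and $\LL x^{-2}=0$. Therefore $(\partial_t+\LL)\varphi_\eps\ge-g\,\Psi_\eps'\ge-g$. By \eqref{weak}, the symmetry of $p_t$ and Fatou's lemma,
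\[
\iint g\,S(t)\mu\,dm\,dt=\int\varphi_g(0,y)\,y^2d\mu(y)\le\iint gu\,dm\,dt .
\]
If $g\not\equiv0$, \eqref{main} gives $\varphi_g(0,y)\ge c(1+y)^{-5}$. Hence $\|\mu\|_*<\infty$, and $u\ge S(t)\mu$.

Part (i) now gives \eqref{rep}. The distribution $\nu[u]$ is nonnegative, so it is a measure. The converse is Lemma \ref{Lex}. The pair is unique because $\mu$ is the datum of $u$ and, by the last computation in Proposition \ref{Pz}, $\nu$ is its flux.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{T1}]
Existence and uniqueness follow from Proposition \ref{PL} and Theorem \ref{T2}(i). Properties (i)--(iii) are Propositions \ref{PL}, \ref{Ppos}, \ref{PE} and \ref{P2}.
\end{proof}

\section{The equation without the classical approximation.}

We treat \eqref{eqM} as a Feynman--Kac perturbation of \eqref{eq}. The use of a perturbation series for the upper bound and of convexity for the lower bound is standard for jump processes; see \cite{CKS}.

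Put $\alpha=|x^2-y^2|$ and $\beta=x^2+y^2$. Then
\[
2M=k\,e^F,\qquad e^{F(x,y)}=\kappa(x,y)\frac{h(y)}{h(x)},\qquad\kappa=\frac{1/\sinh\alpha-1/\sinh\beta}{1/\alpha-1/\beta}.
\]
Let $V(x)=\int_0^\infty(e^{F(x,y)}-1)k(x,y)\,dy$.

\begin{lem}\label{Lk}
The function $\kappa$ is bounded and symmetric, $|F|\le C\alpha$, and $-C\le V(x)\le C(1+x)$. For $0<t\le R$ and all $x\ne y$,
\begin{equation}\label{kap}
|\log\kappa|\,\frac{k(x,y)}{y^2}\le C\,\frac{\min(x,y)}{\max(x,y)},\qquad|\kappa-1|\,\frac{k(x,y)}{y^2}\le\frac{C_R}t\,p_t(x,y).
\end{equation}
\end{lem}
\begin{proof}
The number $\kappa$ is the mean of $z^2\cosh z/\sinh^2z$ over $[\alpha,\beta]$ with respect to the weight $z^{-2}dz$. This function is at least $e^{-z}$, and at least half of the weight lies in $[\alpha,2\alpha]$. So $\kappa\ge\frac12e^{-2\alpha}$. Since $|\cosh z/\sinh^2z-z^{-2}|\le C(1+z)^{-2}$, we get
\[
|\kappa-1|\le\frac{C\alpha\beta}{(1+\alpha)(1+\beta)},\qquad|\log\kappa|\le C\alpha\min(1,\beta).
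\]
Also $|\log h(y)-\log h(x)|\le\alpha$, and hence $|F|\le C\alpha$.

We have $\int\min(1,\alpha)\,k\,dy\le C$, because $\alpha k\le2$ and $\int_{|y-x|>1}k\,dy\le C$. This gives $V\ge-C$. If $\alpha\le1$ or $y>x$, then $e^F-1\le C\min(1,\alpha)$. In the remaining case, $M=(y/x)^3(\coth\alpha+\coth\beta)\le C$. So $V\le C(1+x)$.

By symmetry it suffices to prove \eqref{kap} for $x<y$, where $k/y^2=4x/(y\alpha\beta)$. The first bound is then immediate. For the second, the left-hand side is at most $Cx/(y(1+\alpha)(1+\beta))$. If $y\le2$, this is at most $C(t+x)/(t+y)\le C_R\,p_t/t$, by \eqref{main}. If $y\ge2$, it is at most $Cxy^{-5}/d$, where $d=1-x/y+y^{-2}$. It remains to see that the bracket in \eqref{main} is at least $c_R/d$. This is clear if $d\ge1/2$. Otherwise the bracket exceeds
\[
\int_d^{2d}r^{\frac{2t}y-2}dr\ge\frac{y^{-4R/y}}{2d}\ge\frac{c_R}d .\qedhere
\]
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{T3}]
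\emph{The process.} Let $\eta$ be the driftless L\'evy process of bounded variation whose L\'evy measure is the image of $k(1,r)\,dr$ under the logarithm. Since $\EE\eta_1=-W'(0)>0$, the function $\int_0^\cdot e^{\eta}$ is unbounded; let $\tau$ be its inverse. Lamperti's time change \cite{La}, $X_t=x\exp\eta_{\tau(t/x)}$, is a Markov process on $(0,\infty)$ with infinite lifetime. It moves only by jumps, with jump kernel $k$.

By Lemma \ref{Lsm} and It\^o's formula, $S(t-s)f(X_s)$ is a bounded martingale for $f\in C_c^\infty$. Hence $S(t)$ is the semigroup of $X$.

Write $\kappa_s=\kappa(X_{s-},X_s)$ at jump times, and set
\[
J_t=\sum_{s\le t}|\log\kappa_s|,\quad J_t^+=\sum_{s\le t}(\log\kappa_s)_+,\quad Z_t=e^{-\int_0^tV(X_s)ds}\prod_{s\le t}\kappa_s,\quad N_t=\frac{h(X_t)}{h(x)}Z_t .
\]

\emph{An exponential bound.} We have $e^{3(\log\kappa)_+}\le1+C|\kappa-1|$. Let $\mathcal T$ be the operator with kernel $C|\kappa-1|k$. Expand the product over the jumps, and use the compensation formula and the Markov property. For $f\ge0$ this gives
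\[
\EE_x\big[e^{3J_t^+}f(X_t)\big]\le\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}S(s_1)\mathcal TS(s_2-s_1)\cdots\mathcal TS(t-s_n)f(x)\,ds_1\cdots ds_n .
\]
For $t\le R$ we have $\mathcal T\le C_RS(t)/t$, by \eqref{kap}. So the $n$th term is at most $C_R^nS((n+1)t)f/n!$. By \eqref{main}, $p_{(n+1)t}\le C(n+1)^2p_t$. Summing,
\begin{equation}\label{exp}
\EE_x\big[e^{3J_t^+}f(X_t)\big]\le C_R\,S(t)f(x),\qquad t\le R,\ x>0.
\end{equation}

\emph{The kernel.} Let $P_tf(x)=\EE_x[N_tf(X_t)]$. Since $Z_t\le e^{Ct+J_t^+}$, \eqref{exp} shows that $\sup_{s\le t}N_s$ is integrable and that $P_t$ has a density $p^M_t$ with respect to $m$.

The factors $h(X_s)/h(X_{s-})$ telescope, so $N_t=e^{-\int_0^tV(X_s)ds}\prod_{s\le t}e^{F(X_{s-},X_s)}$. By It\^o's formula, for bounded $\varphi$ of class $C^1$,
\[
N_s\varphi(s,X_s)-\int_0^sN_\sigma(\partial_t+\LL_M)\varphi(\sigma,X_\sigma)\,d\sigma
\]
is a local martingale. It is a martingale if $(\partial_t+\LL_M)\varphi$ is bounded. Taking $\varphi=1$ gives $P_t1=1$. Taking $\varphi(s)=u(t-s)$ gives $u(t)=P_tu(0)$ for bounded $C^1$ solutions. Taking $\varphi=\phi\in C_c^\infty$ gives $P_t\phi=\phi+\int_0^tP_s\LL_M\phi\,ds$.

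The process $X$ is reversible with respect to $m$, and $Z_t$ is invariant under time reversal. So $P_t$ is symmetric with respect to the finite measure $h^2dm$. Integrating the last identity against $fh^2dm$ yields the weak formulation
\[
\int\phi\,P_tf\,h^2dm=\int\phi f\,h^2dm+\int_0^t\!\!\int\LL_M\phi\;P_sf\,h^2dm\,ds .
\]

\emph{Proof of \eqref{cmp}.} Let $t,x\le\rho\le R$. Let $f\ge0$ be bounded, supported in $(0,\rho]$, and not zero almost everywhere. Consider the probability
\[
\EE^f[\,\cdot\,]=\EE_x[\,\cdot\,f(X_t)]\big/S(t)f(x).
\]
By the compensation formula and \eqref{kap}, $\EE_x[J_tf(X_t)]\le C\int D(x,y)f(y)\,dm(y)$, where
\[
D(x,y)=\int_0^t\!\!\iint p_s(x,z)\,\frac{\min(z,z')}{\max(z,z')}\,p_{t-s}(z',y)\,dm(z)\,dm(z')\,ds .
\]
This is symmetric in $x$ and $y$. For $x\le y$, bound the quotient by $1$ and by $z/z'$. Then \eqref{mom} and \eqref{main} give
\[
D(x,y)\le t\min\left(1,\frac{x+W(3)t}y\right)\le Ct\,\frac{t+x}{t+y}\le C(t+y)^4p_t(x,y).
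\]
Hence $\EE^fJ_t\le C\rho^4$.

Next, $\EE^f\int_0^tV_+(X_s)\,ds\le C_Rt$. Indeed, the times when $X_s\le2R$ contribute at most $C_Rt$. The other times are controlled by \eqref{main}, which gives for $x,y\le R$
\[
\int_0^t\!\!\int_{2R}^\infty p_s(x,z)(1+z)p_{t-s}(z,y)\,dm(z)\,ds\le C_Rt^3(t+x)(t+y)\le C_R\,t\,p_t(x,y).
\]

Jensen's inequality now gives $\EE^fZ_t\ge e^{-C_R\rho}$. In the other direction, by the Cauchy--Schwarz inequality and \eqref{exp},
\[
\EE^fZ_t\le e^{Ct}\Big(1+\EE^f\big[J_t^+e^{J_t^+}\big]\Big)\le e^{Ct}\Big(1+(\EE^fJ_t)^{1/2}\big(\EE^fe^{3J_t^+}\big)^{1/2}\Big)\le e^{C_R\rho}.
\]
Since $|\log h|\le\rho^2$ on $(0,\rho]$, we obtain $|\log(P_tf(x)/S(t)f(x))|\le C_R\rho$. As $f$ is arbitrary, $|\log(p^M_t(x,y)/p_t(x,y))|\le C_R\rho$ for almost every $y\le\rho$. Applying this for $\rho=R$ and for all rational $\rho\in[\max(t,x),R]$ gives \eqref{cmp}.
\end{proof}

\section{Appendix}

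\subsection{Proof of Proposition \ref{PU}.}
By complex conjugation we may assume that $v=\Im s>0$.

\medskip\noindent
\emph{Step 1. The series.} For $v\ge1$ and $j\le n$, Lemma \ref{LW} gives $|W(s-j)|\le C\log(2+|s|)+C\log(1+n)$. For $|t|\le T$, the $n$th term of $\Sigma$ is therefore at most
\[
\frac{T^n}{n!}\Big((2C\log(2+|s|))^n+(2C\log(1+n))^n\Big).
\]
So $\Sigma$ is holomorphic and $|\Sigma|\le(2+|s|)^{2CT}+C_T$. It satisfies \eqref{Ueq}, with $\Sigma(0,s)=1$.

\medskip\noindent
\emph{Step 2. The difference $U-\Sigma$.} Let $v\ge2$, let $I(\zeta)=\Gamma(\zeta)t^{-\zeta}/B(s+\zeta)$, and consider the quadrant
\[
\mathcal Q=\{\Re\zeta\le-5/2,\ \Im\zeta\ge1-v\},\qquad\text{with corner }\zeta_0=-5/2+i(1-v).
\]
In $\mathcal Q$ we have $\Im(s+\zeta)\ge1$. So the only poles of $I$ in $\mathcal Q$ are the points $-n$, $n\ge3$, and $B(s)\Res_{-n}I$ is the $n$th term of $\Sigma$. Moreover, in $\mathcal Q$,
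\begin{equation}\label{ratio}
\left|\frac{I(\zeta-1)}{I(\zeta)}\right|=\left|\frac{tW(s+\zeta-1)}{\zeta-1}\right|\le\frac{CT\log(2+|s|+|\zeta|)}{|\zeta-1|}.
\end{equation}
For fixed $s$ this ratio is bounded, and it is at most $1/2$ when $\Re\zeta$ is sufficiently negative. Hence the integrals of $I$ over the half-lines $\mathcal Q\cap\{\Re\zeta=-n-1/2\}$ tend to zero. By \eqref{U2} and the residue theorem,
\[
U(t,s)-\Sigma(t,s)=\frac{B(s)}{2i\pi}\left(\int_{\zeta_0-i\infty}^{\zeta_0}+\int_{\zeta_0}^{\zeta_0-\infty}\right)I(\zeta)\,d\zeta .
\]

On the horizontal half-line, $|\zeta|\ge v-1$. So the ratio \eqref{ratio} is at most $1/2$ there once $v\ge v_0$, and the integral of $|I|$ is at most twice its integral over the first unit segment. On that segment and on the vertical half-line, Stirling's formula gives
\[
|\Gamma(\zeta)t^{-\zeta}|\le C|t|^{5/2}e^{-\pi|\Im\zeta|/4},\qquad|\arg t|\le\pi/4,\ |t|\le T.
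\]
The factors $B(s)$ and $1/B(s+\zeta)$ grow there at most like powers of logarithms. Since $\pi/4>1/2$, (a) follows.

\medskip\noindent
\emph{Step 3. Asymptotics of $\Sigma$.} For $0\le t\le T$ let $\Phi(t,s)=(-ibs)^{2t}\Sigma(t,s)$. In this step, each estimate is meant to hold in every sector $|\Re s|\le A\Im s$, for $|s|$ large, uniformly in $t$. By \eqref{Ueq} and \eqref{Was},
\[
\partial_t\Phi(t,s)=2\log(-ibs)\big(\Phi(t,s)-\Phi(t,s-1)\big)+\mathcal O\left(\frac{\log|s|}{|s|}\right)\Phi(t,s-1),\qquad\Phi(0,s)=1 .
\]
Suppose that $\Phi=\mathcal O(|s|^N)$ for some $N\ge0$, as is the case by Step 1. Cauchy's inequality in a wider sector, on discs of radius comparable to $|s|$, gives $\Phi(t,s)-\Phi(t,s-1)=\mathcal O(|s|^{N-1})$. Integrating in $t$,
\[
\Phi-1=\mathcal O(t|s|^{N-1}\log|s|).
\]
So $N$ may be replaced by $\max(N-\frac12,0)$. After finitely many steps we reach $N=0$, and then $\Phi-1=\mathcal O(t|s|^{-1}\log|s|)$. By Cauchy's inequality again,
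\[
\partial_s^j\big(\Sigma(t,s)-(-ibs)^{-2t}\big)=\mathcal O(t|s|^{-2t-1-j}\log|s|).
\]

On the line $s=c+iv$, the $j$th derivative of $(-is)^{-2t}-\langle v\rangle^{-2t}$ is $\mathcal O(tv^{-2t-1-j})$. The derivatives of $U-\Sigma$ are $\mathcal O(te^{-v/2})$, by (a) in a slightly larger substrip. This proves (b) for large $|v|$. For bounded $v$, both $U-1$ and $b^{-2t}\langle v\rangle^{-2t}-1$ are $\mathcal O(t)$ together with their derivatives, the first by \eqref{U2}. \qed

\end{document}
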